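\documentclass[runningheads,envcountsame]{llncs}

\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\qn}{qn}
\DeclareMathOperator{\val}{val}
\newcommand{\eps}{\varepsilon}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title{A Three-Quarters Lower Bound on the Queue-Number of Partial Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Three-Quarters Lower Bound on the Queue-Number}
\institute{}
\maketitle

\begin{abstract}
  Heath and Pemmaraju showed that posets of width $w$ have queue-number at most
  $w^2$. Felsner, Ueckerdt, and Wille gave examples with queue-number $w^2/8$
  and asked for the correct leading constant. Recently, Zhang raised the lower
  bound to $(1/4-o(1))w^2$. We construct posets of width $w$ with queue-number
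  at least $(3/4-o(1))w^2$. This also exceeds Pupyrev's upper bound of
  $w(w+1)/2$ for 2-dimensional posets.
\end{abstract}

\section{Introduction}

In a \emph{queue layout} of a graph, the vertices are put in a linear order and
the edges are distributed among queues so that no two edges of one queue are
nested. Here $ab$ \emph{nests over} $cd$ if the four vertices appear in the
order $a,c,d,b$. A set of pairwise nested edges is a \emph{rainbow}. For a fixed
vertex order, the number of queues needed equals the size of a largest
rainbow~\cite{HR}.

Heath and Pemmaraju~\cite{HP} carried this notion over to finite posets. A
relation $a<b$ of a poset $P$ is a \emph{cover} if no element lies strictly
between $a$ and $b$. The \emph{queue-number} $\qn(P)$ is the largest $k$ such
that every linear extension of $P$ has a rainbow of $k$ covers. The \emph{width}
of $P$ is the size of a largest antichain or, by Dilworth's Theorem, the least
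number of chains covering $P$.

Heath and Pemmaraju proved that $\qn(P)\le w^2$ for posets of width $w$, and
they conjectured that $\qn(P)\le w$. Knauer, Micek, and Ueckerdt~\cite{KMU}
verified the conjecture for $w=2$. Alam et al.~\cite{ABGKP} refuted it for
$w\ge3$ and lowered the upper bound to $(w-1)^2+1$. Felsner, Ueckerdt, and
Wille~\cite{FUW} then found posets with queue-number at least $w^2/8$, and they
asked where between $1/8$ and $1$ the leading constant lies.

Later progress came from 2-dimensional posets, i.e., intersections of two linear
orders. For these, Pupyrev~\cite{Pup} proved the upper bound $w(w+1)/2$, and
Zhang~\cite{Zha} constructed examples with queue-number at least
$(1/4-o(1))w^2$. To our knowledge, Zhang's bound is the best one known for
arbitrary posets as well. We improve it by a factor of three.

\begin{theorem}\label{thm:main}
  For every $\delta>0$ and every sufficiently large $w$ there is a poset $P_w$
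  of width $w$ with
  \[
    \qn(P_w)\ \ge\ \Bigl(\frac34-\delta\Bigr)w^2 .
  \]
\end{theorem}

In particular, Pupyrev's bound does not extend to all posets, not even
asymptotically.

As in~\cite{FUW}, the construction is a recursive lifting in which matchings
between old and new chains nest over a copy of a smaller example. When the old
part has width $m$, the lifting of~\cite{FUW} gains about $m/4$ edges per new
chain, and that of~\cite{Zha} about $m/2$. Ours gains about $3m/2$. A matching
to or from a single chain contributes at most $m$ edges, so we have to make
\emph{incoming and outgoing} matchings of the new chains appear in the same
rainbow.

There are three ingredients. First, we extend the reinforcement poset
of~\cite{FUW} from two linear orders to many, so that a matching yields almost
$m$ edges per chain. Second, a parity argument forces an incoming and an
outgoing matching to nest. Third, a stronger induction hypothesis deals with the
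possibility that the inner matching is too short to enclose anything. For this
we borrow an idea from~\cite{Pup}, which is developed further in~\cite{Zha}: a
linear extension that makes one matching cheap is thereby constrained, and the
constraint can be exploited elsewhere.

Whether the constant can be raised to $1$ remains open.

\section{Preliminaries}

The upper bound of Heath and Pemmaraju suggests the right bookkeeping. Fix a
partition of $P$ into $w$ chains. A rainbow cannot contain two covers that both
lead from chain $i$ to chain $j$, because the outer one would follow from the
inner one by transitivity. So a set of $a$ chains can send at most $ab$ edges of
a rainbow to a set of $b$ chains. We will use such products as weights.

The \emph{dual} of a poset is obtained by reversing all relations. In a
\emph{series composition}, every element of an earlier poset is below every
element of a later one. For disjoint subsets $X,Y$ of a linear order we write
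$X\prec Y$ if all of $X$ precedes all of $Y$. We call $X$ and $Y$
\emph{separated} if $X\prec Y$ or $Y\prec X$. The following lemma allows us to
treat large pieces of a poset like single elements.

\begin{lemma}\label{lem:select}
  Let $V$ be a finite set partitioned into classes, and let $N\ge|V|^2$. Let
  $X_{v,n}$, for $v\in V$ and $1\le n\le N$, be disjoint non-empty subsets of a
  linear order with $X_{v,1}\prec\dots\prec X_{v,N}$ for all $v$. Then there are
  indices $n(v)$, constant on each class, such that $X_{u,n(u)}$ and
  $X_{v,n(v)}$ are separated whenever $u$ and $v$ are in different classes.
\end{lemma}

\begin{proof}
  Fix $u\ne v$. If $X_{u,n}$ and $X_{v,n'}$ are not separated, then
  $X_{v,r'}\prec X_{u,r}$ for all $r>n$ and $r'<n'$. Hence the non-separated
  index pairs form a chain in the product order on $\{1,\dots,N\}^2$, and there
  are fewer than $2N$ of them. Choose an index for each class uniformly and
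  independently. The probability of failure is at most
  $\binom{|V|}{2}\cdot 2/N<1$. \qed
\end{proof}

\subsection{Concepts needed for the construction}

Throughout, $\eps\le1/16$ is a fixed power of $1/2$.

\paragraph{Schemes.}
A \emph{palette} is a non-empty finite union of intervals
$[a,b)\subseteq[0,1)$ with dyadic rational endpoints. Its \emph{size} $|I|$ is
its total length. A palette $I$ will eventually stand for about $|I|w$ chains.
For a family $\cU$ of disjoint palettes, $\|\cU\|$ denotes the total size.

A \emph{scheme} is a finite poset $S$, whose elements we call \emph{nodes},
together with a palette for each node and a set of pairwise disjoint covers,
called \emph{arcs}, such that
\begin{itemize}
\item[(S1)] nodes with intersecting palettes are comparable, and
\item[(S2)] the two ends of an arc have disjoint palettes, one of which has at
  most $\eps$ times the size of the other.
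\end{itemize}
The \emph{weight} of an arc is the product of the sizes of its two palettes. The
\emph{value} $\val(S)$ is the largest number such that every linear extension of
$S$ has a rainbow of arcs of at least this total weight. The empty scheme has
value $0$. The dual of a scheme is a scheme of the same value.

\paragraph{Frames.}
A \emph{frame} is a finite family of disjoint palettes, its \emph{parts}, with a
partial order $\trianglelefteq$. A scheme \emph{fits} the frame if the palette
of each node $v$ is contained in a part $[v]$, and $u<v$ implies
$[u]\trianglelefteq[v]$. We then say that $v$ \emph{lies in} $[v]$.

Let $S_1,\dots,S_n$ fit a common frame. Their \emph{concatenation} is their
disjoint union with the additional relations
\[
  u<v\qquad\text{for } u\in S_i,\ v\in S_j \text{ with } i<j \text{ and }
  [u]\trianglelefteq[v].
\]
This is a poset. No relation is added inside any $S_i$, and no other node lies
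between two nodes of $S_i$. Thus arcs remain covers, and the concatenation is a
scheme that fits the frame.

Let $A$ be a palette and let $\cU$ be a family of palettes, called \emph{units},
that are disjoint from each other and from $A$. We write $F(A,\cU)$ for the
frame consisting of $A$ and the units, in which $A$ is below every unit and the
units are pairwise incomparable. So in a scheme fitting $F(A,\cU)$, the units
can receive arcs from $A$ but cannot send any back.

\section{Proof of Theorem~\ref{thm:main}}

We build a scheme of large value and then turn it into a poset. Both steps use
the following reinforcement poset, which is constructed in
Subsection~\ref{sec:R}.

\begin{lemma}\label{lem:R}
  For all $m\ge1$ and $k\ge2$ there is a poset $R_{m,k}$ that consists of a
  lower side $T$, partitioned into $m$ non-empty chains, and an upper side $H$,
  partitioned into $k$ non-empty chains. It has a perfect matching of covers
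  from $T$ to $H$, and the following holds.
  \begin{itemize}
  \item[(i)] No element of $H$ is below an element of $T$, and elements from
    different chains of $H$ are incomparable.
  \item[(ii)] Every linear extension with $T\prec H$ has a rainbow of at least
    $(k-2)(m-k)$ matching edges.
  \end{itemize}
\end{lemma}

For $1\ll k\ll m$ this is close to the upper bound $km$, which is the reason for
condition (S2). Substituting these posets for the arcs of a scheme gives the
next lemma, proved in Subsection~\ref{sec:real}.

\begin{lemma}\label{lem:real}
  For every scheme $S$ and every sufficiently large $w$ there is a poset $P$ of
  width $w$ with $\qn(P)\ge(1-3\eps)(\val(S)-\eps)\,w^2$.
\end{lemma}

The recursion has two statements. Put $\mu=\eps^2$, $\lambda=\eps^3$, and
\[
  \Phi(m,\rho)=\tfrac34m^2+m\rho-4\eps(2m+\rho)-2\eps .
\]

\begin{proposition}\label{prop:main}
  Let $A$ be a palette of size $m$.
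  \begin{itemize}
  \item[(a)] There is a scheme with all palettes inside $A$ and value at least
    $\Phi(m,0)$.
  \item[(b)] Let $s\le\lambda$ be a power of $1/2$, and let $\cU$ be a family of
    units of size $s$ with $\|\cU\|=\rho$. Then there is a scheme that fits
    $F(A,\cU)$ and has value at least $\Phi(m,\rho)-\lambda$.
  \end{itemize}
\end{proposition}

Part (a) with $A=[0,1)$ gives a scheme of value at least $3/4-10\eps$. By
Lemma~\ref{lem:real}, for all large $w$ there is a poset of width $w$ and
queue-number at least $(1-3\eps)(3/4-11\eps)w^2$. For small enough $\eps$ this
is Theorem~\ref{thm:main}.

\medskip

We prove Proposition~\ref{prop:main} by induction on
$\lceil(2m+\rho)/\lambda\rceil$, where $\rho=0$ in (a). For a fixed value of
this index we prove (a) first, and then (b) for all $s$. Since $m+\rho\le1$, we
have $\Phi(m,\rho)\le m-2\eps$. So the empty scheme suffices whenever
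$m\le2\eps$, and we assume $m>2\eps$ from now on.

\subsection{The lifting step for part (a)}\label{sec:a}

Choose a palette $B\subset A$ of size $\mu$ and cut it into halves $B_1,B_2$.
Let $A'=A\setminus B$ and $m'=m-\mu\ge\eps$. The arcs between $A'$ and $B$ will
be arranged along a fixed poset $Z$, which we describe first.

\paragraph{The poset $Z$.}
The elements are $z_0,\dots,z_{62}$. For $i\in I=\{6,18,30,42,54\}$ we call
$z_i,z_{i+2}$ a \emph{twisted pair}. Note that $I$ meets every residue class
modulo $5$. The order of $Z$ is generated by two kinds of relations.
\begin{itemize}
\item $z_j<z_{j'}$ if $j<j'$ have the same parity and $z_j,z_{j'}$ is not a
  twisted pair.
\item The \emph{links} $z_j<z_{j+5}$ for $0\le j\le57$, except that for $i\in I$
  the links leaving the twisted pair are $z_i<z_{i+7}$ and $z_{i+2}<z_{i+5}$.
\end{itemize}
A link changes the parity of the index and raises it by $3$, $5$, or $7$. In
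particular, twisted pairs are incomparable. Every element is on a link, and at
most one link enters and at most one leaves it. So the links form disjoint
paths, which we call \emph{strands}. Two elements whose indices differ by at
most $3$ are on different strands, unless they are $z_{i+2},z_{i+5}$ with
$i\in I$. A link is \emph{thin} if one of its ends belongs to a twisted pair.

Every link $xy$ is a cover. Indeed, another path from $x$ to $y$ uses an odd
number of links, and three links would raise the index by at least $9$. So it
uses a single link $x'y'$, where $x<x'$ and $y'<y$. But two links whose starts
and ends have their indices in opposite order must leave a twisted pair, and
then their starts are incomparable.

\begin{lemma}\label{lem:Z}
  Let $\prec$ be a strict partial order on the elements of $Z$ in which
  $z_1\prec z_3\prec\dots\prec z_{61}$ and any two elements on different strands
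  are comparable. Then there are links $xy$ and $x'y'$ on different strands, not
  both thin, with $x\prec x'$ and $y'\prec y$.
\end{lemma}

\begin{proof}
  Suppose not. Then any two links $xy$ and $x'y'$ on different strands that are
  not both thin satisfy
  \begin{equation}\label{eq:fifo}
    x\prec x'\iff y\prec y'.
  \end{equation}
  Let $i\in I$ and $z\in\{z_{i-1},z_{i+1},z_{i+3}\}$. We claim that
  \begin{equation}\label{eq:side}
    z_i\prec z\iff z_{i+2}\prec z.
  \end{equation}
  The element $z$ is on a different strand than $z_i$ and $z_{i+2}$. It has an
  entering link $z^-z$ and a leaving link $zz^+$, and neither is thin. If
  $z_i\prec z\prec z_{i+2}$, then \eqref{eq:fifo} for the leaving links gives
  $z_{i+7}\prec z^+\prec z_{i+5}$. If $z_{i+2}\prec z\prec z_i$, then
  \eqref{eq:fifo} for the entering links gives $z_{i-3}\prec z^-\prec z_{i-5}$.
  Both contradict the order of the odd elements, which proves~\eqref{eq:side}.

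  For $0\le j\le61$, let $t_j=1$ if $z_j\prec z_{j+1}$, and $t_j=0$ otherwise.
  For $j\le56$, consider the links entering $z_{j+5}$ and $z_{j+6}$. They start
  at $z_j$ and $z_{j+1}$, except that a twisted element is replaced by its
  partner. By~\eqref{eq:side}, this replacement does not change how the two
  starts compare. The two links are not both thin, because the even index in
  $\{j,j+1\}$ and the even index in $\{j+5,j+6\}$ differ by $4$ or $6$, whereas
  indices of twisted elements differ by $2$ or by at least $10$. Hence
  \eqref{eq:fifo} gives $t_{j+5}=t_j$.

  On the other hand, \eqref{eq:side} with $z=z_{i+1}$ says that $t_{i+1}\ne t_i$
  for $i\in I$. As $I$ meets all residues modulo $5$, the sequence
  $t_0,\dots,t_5$ alternates. This contradicts $t_5=t_0$. \qed
\end{proof}

\paragraph{The scheme.}
Let $B'\in\{B,B_1,B_2\}$. Cut $B'$ into units of size $\lambda$. Since
$2m'+|B'|\le2m-\lambda$, part (b) provides a scheme of value at least
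$\Phi(m',|B'|)-\lambda$ for $A'$ and these units. It also fits $F(A',\{B'\})$.
Let $E(B')$ be the concatenation, in this frame, of a single arc from a node
with palette $A'$ to a node with palette $B'$, followed by that scheme. We call
the single arc the \emph{main arc}. It has weight $m'|B'|$ and satisfies (S2),
as $|B'|\le\eps^2\le\eps m'$. The nodes in $A'$ form the \emph{lower half} of
$E(B')$, and those in $B'$ form its \emph{upper half}. In the dual of $E(B')$
the halves change roles.

Label the odd elements of $Z$ with $A'$. For $i\in I$, label $z_i$ with $B_1$
and $z_{i+2}$ with $B_2$. Label the other even elements with $B$. For each link
from label $A'$ to label $B'$ take $N=63^2$ copies of $E(B')$. For each link
from $B'$ to $A'$ take $N$ copies of the dual of $E(B')$.

For $z\in Z$ and $n\le N$, the set $X_{z,n}$ consists of up to two
\emph{pieces}: the upper half of the $n$-th copy for the link entering $z$, and
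the lower half of the $n$-th copy for the link leaving $z$. Let $S$ be the union
of all copies, with the order generated by their own relations and the following
ones.
\begin{itemize}
\item The pieces at $z$ are composed in series: $X_{z,1},\dots,X_{z,N}$ in this
  order, and within $X_{z,n}$ the entering piece first.
\item If $z<z'$ in $Z$ have indices of the same parity, then all pieces at $z$
  are below all pieces at $z'$.
\end{itemize}
These relations are acyclic. Consider a path of generating relations between two
nodes of the $n$-th copy for a link $xy$. Since $xy$ is a cover of $Z$, the path
visits only pieces at $x$ and $y$. If it passes from $x$ to $y$ within the
$n'$-th copy, the order of the pieces gives $n\le n'\le n$. Thus the path never
leaves its copy, and all arcs remain covers. Condition (S1) holds because the
only incomparable elements of equal parity in $Z$ have the disjoint labels
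$B_1,B_2$. So $S$ is a scheme.

\paragraph{Its value.}
Take a linear extension of $S$ and apply Lemma~\ref{lem:select} with the strands
as classes. This selects one copy for each link and one set $X_z$ for each
$z\in Z$, and the sets $X_z$ are ordered as required in Lemma~\ref{lem:Z}. We
obtain links $xy$ and $x'y'$ on different strands, not both thin, with
$X_x\prec X_{x'}$ and $X_{y'}\prec X_y$.

Some node of $X_{x'}$ is below some node of $X_{y'}$, and sets on different
strands are separated. Therefore also $X_x\prec X_{y'}$ and $X_{x'}\prec X_y$.
So the main arc of the copy selected for $xy$ nests over the entire copy
selected for $x'y'$. Let $B'$ and $B''$ be the labels of the even ends of these
two links. Then $|B'|+|B''|\ge\frac32\mu$, and we have a rainbow of weight at
least
\begin{align*}
  m'|B'|+\Phi(m',|B''|)-\lambda
  &\ge\tfrac34m'^2+\tfrac32m'\mu-4\eps(2m-\mu)-2\eps-\lambda\\
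  &=\Phi(m,0)-\tfrac34\mu^2+4\eps\mu-\lambda\ \ge\ \Phi(m,0).
\end{align*}
The last step uses $\lambda=\eps\mu$ and $\mu\le\eps$. This proves (a).

\subsection{The lifting step for part (b)}\label{sec:b}

If $\rho<\lambda$, the scheme from (a) suffices, because
$\Phi(m,0)\ge\Phi(m,\rho)-\lambda$. So let $\rho\ge\lambda$. Fix a subfamily
$\cW\subseteq\cU$ with $\|\cW\|=\lambda$, whose members we call \emph{watchers},
and put $g=\eps s$.

The plan is to split off palettes of size $g$ from $A$, one at a time, and to
turn them into new units. In a given linear extension, either all units keep
pace with $A$, or some of them fall behind. In the first case, the arcs leaving
the newest unit form a rainbow. In the second case, the arcs entering the
delayed units do. The watchers ensure that a new unit cannot fall behind without
an old, much larger unit doing the same.

A \emph{state} is a triple $(A',\cU',\cV)$, where $A'\subseteq A$ is a palette,
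$\cU'\subseteq\cU$ is a family of \emph{old units}, and $\cV$ is a family of
disjoint \emph{new units} of size $g$ inside $A\setminus A'$ with
$\|\cV\|\le\lambda$. The frame of the state is $F(A',\cU'\cup\cV)$ with
additional relations that put every new unit below every watcher in $\cU'$.
Write $m'=|A'|$ and $\rho'=\|\cU'\|+\|\cV\|$. We show that
\begin{equation}\label{eq:claim}
  \text{some scheme of value at least $\Phi(m',\rho')-\lambda$ fits the frame of
  the state.}
\end{equation}
For the state $(A,\cU,\emptyset)$ this is (b).

We use an inner induction on $\lceil m'/g\rceil$. If $m'\le2\eps$, take the
empty scheme. If $\cU'$ contains no watcher, or if $\|\cV\|=\lambda$, then
\[
  2m'+\rho'\ \le\ 2m-\|\cV\|+\|\cU'\|\ \le\ 2m+\rho-\lambda .
\]
In this case we cut the old units into units of size $g$, and the outer
induction hypothesis for (b) gives~\eqref{eq:claim}.

In the remaining case, choose a palette $G\subset A'$ of size $g$. Let
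$A''=A'\setminus G$, $m''=m'-g\ge\eps$, and $\cV'=\cV\cup\{G\}$. Then
$(A'',\cU',\cV')$ is a state, since $g$ divides $\lambda$. Let $F$ be its frame.
All concatenations below are taken in $F$.

\paragraph{The ingredients.}
Call a family $\cJ\subseteq\cU'\cup\cV'$ \emph{heavy} if it contains an old
unit. For $\cJ$ heavy or empty, let $S_\cJ$ be the scheme that the inner
induction provides for the state $(A'',\cU'\setminus\cJ,\cV'\setminus\cJ)$. It
fits $F$.

For heavy $\cJ$ we need a second scheme $C_\cJ$. Put $\sigma=\|\cJ\|\ge s$. Cut
the units of $\cJ$ into $k=\sigma/g\ge1/\eps$ palettes of size $g$. Cut $A''$
into $M$ palettes of size $\eta$, where $\eta\le\eps^2g$ is a sufficiently small
power of $1/2$. Then $M\ge1/(\eps g)\ge k/\eps$. Assign these palettes to the
$k$ upper and the $M$ lower chains of $R_{M,k}$, and declare the matching edges
to be arcs. The result $C_\cJ$ is a scheme, and it fits $F$ by
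Lemma~\ref{lem:R}(i). By Lemma~\ref{lem:R}(ii), whenever its lower side precedes
its upper side, it has a rainbow of weight at least
\begin{equation}\label{eq:cash}
  (k-2)(M-k)g\eta\ \ge\ (1-2\eps)(1-\eps)\sigma m''\ \ge\
  \sigma m''-3\eps\sigma .
\end{equation}

A \emph{block} is the concatenation, over all heavy $\cJ$, of $C_\cJ$ followed
by $S_\cJ$. It has nodes in every unit. A \emph{section} is the concatenation of
$r+1$ blocks, where $r$ is the number of units in $\cU'\cup\cV'$.

\paragraph{The scheme.}
Let $Y_0=A''$, and let $Y_1,\dots,Y_p$ be the old units in $\cU'$ that are not
watchers. For $0\le i\le p$, let $x_i$ be a node with palette $G$ and $y_i$ a
node with palette $Y_i$. Form the concatenation
\[
  x_0,\ x_1,\ \dots,\ x_p,\ \Sigma,\ S_\emptyset,\ \Sigma,\ y_p,\ \Sigma,\
  y_{p-1},\ \dots,\ \Sigma,\ y_0,
\]
where each $\Sigma$ is a separate copy of a section. Add the arcs $x_iy_i$ and
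take the transitive closure. Call the result $S$.

Only nodes $x_j$ are below $x_i$, so the previous arcs remain covers. In the
concatenation, all nodes above $x_i$ lie in $G$ or in a watcher. Hence a second
path from $x_i$ to $y_i$ would have to use an arc $x_jy_j$ with $j>i$. But $Y_j$
is a maximal part of $F$ and differs from $Y_i$, so $y_j$ is not below $y_i$.
Thus the new arcs are covers. They satisfy (S2), as $g=\eps s\le\eps m''$.
Finally, $S$ fits the frame of $(A',\cU',\cV)$, because $A''$ and $G$ both lie
in the least part $A'$ of that frame, and no node outside $A'$ is below a node
in $A'$.

\paragraph{Its value.}
Expanding $\Phi$ gives
\begin{equation}\label{eq:phi}
  \Phi(m'',\rho'+g)=\Phi(m',\rho')
  -g\bigl(\tfrac12m''+\tfrac34g+\rho'\bigr)+4\eps g .
\end{equation}
Let $L$ be a linear extension of $S$.

\smallskip\noindent
\emph{Case 1: For each section, all nodes listed before it precede in $L$ all
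nodes listed after it.}
Then the arcs $x_iy_i$ form a rainbow that nests over all of $S_\emptyset$.
Watchers and new units each have total size at most $\lambda$, so this rainbow
has weight at least $g(m''+\rho'-2\lambda)$. Together with a rainbow of
$S_\emptyset$ we get, by~\eqref{eq:phi}, weight at least
\begin{multline*}
  g(m''+\rho'-2\lambda)+\Phi(m'',\rho'+g)-\lambda\\
  =\Phi(m',\rho')-\lambda+g\bigl(\tfrac12m''-\tfrac34g-2\lambda+4\eps\bigr)
  \ \ge\ \Phi(m',\rho')-\lambda .
\end{multline*}

\noindent
\emph{Case 2: Some node $u$ is listed before a section, some node $v$ is listed
after it, and $v$ precedes $u$ in $L$.}
Call a node of this section \emph{early} if it precedes $v$ in $L$, and
\emph{late} otherwise. The nodes of the section that lie in $A''$ are below $v$,
so they are early. The nodes of a unit in one block are below its nodes in later
blocks, so each unit has both early and late nodes in at most one block.
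Consequently, there is a block in which each unit has only early or only late
nodes. Let $\cJ$ be the family of units that are late in this block.

We check that $\cJ$ is heavy. Since $u$ is not below $v$, it does not lie in
$A''$, so it lies in a unit $U$. The nodes of the section in $U$ are above $u$
and hence late. Thus $U\in\cJ$. If $U$ is new, the same applies to the watchers
in $\cU'$, and there is at least one of them.

Now consider $C_\cJ$ and $S_\cJ$ in the chosen block. The lower side of $C_\cJ$
is early and below all of $S_\cJ$. All of $S_\cJ$ is early, and the upper side
of $C_\cJ$ is late. So the rainbow from~\eqref{eq:cash} nests over $S_\cJ$. With
$\sigma=\|\cJ\|$, we get weight at least
\begin{align*}
  \sigma m''-3\eps\sigma+\Phi(m'',\rho'+g-\sigma)-\lambda
  &=\Phi(m'',\rho'+g)+\eps\sigma-\lambda\\
  &\ge\Phi(m',\rho')-g+\eps\sigma-\lambda\\
  &\ge\Phi(m',\rho')-\lambda .
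\end{align*}
Here we used~\eqref{eq:phi} with $m''+g+\rho'\le1$, and then
$\eps\sigma\ge\eps s=g$.

This proves~\eqref{eq:claim}, and with it Proposition~\ref{prop:main}.

\subsection{The construction of $P$ for Lemma~\ref{lem:real}}\label{sec:real}

We may assume that $\val(S)>\eps$. Let $D$ be a common denominator of all
endpoints of palettes of $S$, and let $w'$ be the largest multiple of $D$ with
$w'\le w$. A node with palette $I$ \emph{owns} the $|I|w'$ integers $\gamma$
with $\gamma/w'\in I$. We call these integers \emph{colors}.

Let $e=uv$ be an arc whose ends own $k$ and $m$ colors, where $k\le m$. Then
$k\le\eps m$ by (S2), and $k\ge2/\eps$ if $w$ is large. Let $R_e$ be $R_{m,k}$
if $u$ owns $m$ colors, and the dual of $R_{m,k}$ otherwise. Give the colors of
$u$ to the chains of the lower side of $R_e$, and the colors of $v$ to the
chains of the upper side. Whenever the lower side precedes the upper side, $R_e$
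has a rainbow of size at least
\begin{equation}\label{eq:real}
  (k-2)(m-k)\ \ge\ (1-2\eps)km\ =\ (1-2\eps)\,w'^2\cdot\text{weight}(e).
\end{equation}

Let $N$ be the square of the number of nodes of $S$. Replace each node $v$ by a
series composition of sets $X_{v,1},\dots,X_{v,N}$ as follows.
\begin{itemize}
\item For an arc $e=uv$, the sets $X_{u,n}$ and $X_{v,n}$ are the lower and the
  upper side of a copy of $R_e$. Moreover, all of $X_{u,n}$ is below all of
  $X_{v,n'}$ for $n<n'$.
\item If $v$ is on no arc, $X_{v,n}$ is a single element with one of the colors
  of $v$.
\item If $u<v$ is not an arc, all sets at $u$ are below all sets at $v$.
\end{itemize}
Since the arcs are disjoint covers, this defines a poset $P'$ in which the
covers of each copy of $R_e$ remain covers. By (S1) and (S2), the elements of
each color form a chain. So $P'$ has width at most $w'$.

Take a linear extension of $P'$. Apply Lemma~\ref{lem:select}, where the two
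ends of each arc form a class and all other classes are singletons. Order the
nodes of $S$ by the first elements of their selected sets $X_v$. This is a
linear extension of $S$, because in $R_e$ each element of the upper side is
above its matching partner. Hence it has a rainbow of arcs
$u_1v_1,\dots,u_rv_r$, outermost first, of weight at least $\val(S)$. As sets
from different arcs are separated,
\[
  X_{u_1}\prec\dots\prec X_{u_{r-1}}\prec X_{u_r}\prec
  X_{v_{r-1}}\prec\dots\prec X_{v_1}.
\]
Therefore the rainbows~\eqref{eq:real} of the first $r-1$ arcs combine to a
single rainbow. The last arc has weight at most $\eps$ by (S2). So for large
$w$,
\[
  \qn(P')\ \ge\ (1-2\eps)(\val(S)-\eps)\,w'^2\ \ge\
  (1-3\eps)(\val(S)-\eps)\,w^2 .
\]
The series composition $P$ of $P'$ with an antichain of size $w$ has width
exactly $w$ and satisfies $\qn(P)\ge\qn(P')$. This proves Lemma~\ref{lem:real}.

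\subsection{The construction of $R_{m,k}$ for Lemma~\ref{lem:R}}\label{sec:R}

Fix $k$. We construct a poset $Q_m$ that is a union of $m$ chains and is also
partitioned into non-empty \emph{classes} $1,\dots,k$. Class $j$ carries a
linear order $<_j$ that extends the order induced by $Q_m$. As for the
reinforcement poset of~\cite{FUW}, the step from $Q_{m-1}$ to $Q_m$ is a series
composition of copies followed by a parallel composition with a new chain.

For $J\subseteq\{1,\dots,k\}$, a \emph{shuffle} of $J$ is a linear order on the
union of the classes in $J$ that induces $<_j$ on each of them. Let $L$ be a
linear extension of $Q_m$. Let $d(L,J)$ be the minimum, over all shuffles $M$ of
$J$, of the largest size of a set that is ordered oppositely by $L$ and $M$. We
will ensure that for every $L$ and every partition $\cP$ of $\{1,\dots,k\}$ into
$p$ non-empty sets,
\begin{equation}\label{eq:part}
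  \sum_{J\in\cP}d(L,J)\ \ge\ (k-2)(m-k+p).
\end{equation}

This implies Lemma~\ref{lem:R}. Let $T=Q_m$, and let the $j$-th chain of $H$ be
a copy of class $j$ ordered by $<_j$. Put each element of $T$ below its copy and
take the transitive closure. The matching edges are covers because $<_j$ extends
the order of $Q_m$, and (i) is clear. A linear extension with $T\prec H$
consists of a linear extension $L$ of $Q_m$ and a shuffle of all classes.
Oppositely ordered sets correspond to rainbows, so \eqref{eq:part} with $p=1$
gives~(ii).

Let $Q_1$ be a chain with one element in each class. The left side
of~\eqref{eq:part} is then at least $p$. The right side is $k-2$ for $p=k$ and
at most $0$ otherwise.

For $m\ge2$, let $\ell$ be the number of linear extensions of $Q_{m-1}$. In this
subsection, a \emph{block} is a series composition of $\ell+1$ copies of
$Q_{m-1}$, a \emph{section} $\Sigma$ is a series composition of $k+1$ blocks,
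and the \emph{core} $K$ is a series composition of $k(k+1)+1$ copies of
$Q_{m-1}$. Consider the list
\[
  a_1,\ \Sigma,\ a_2,\ \Sigma,\ \dots,\ a_k,\ \Sigma,\ K,\ \Sigma,\ b_1,\
  \Sigma,\ b_2,\ \dots,\ \Sigma,\ b_k,
\]
where the $a_j$ and $b_j$ are \emph{slots} that are still empty. The poset $Q_m$
consists of the series composition of the sections and the core in this list,
together with a chain $X$ that is incomparable to all of them. The elements of
$X$ are $x_{r,j}$ for $0\le r\le k$ and $1\le j\le k$. They are ordered by
increasing $r$ and, for equal $r$, by decreasing $j$.

Elements of copies keep their classes, and $x_{r,j}$ belongs to class $j$. Put
$x_{r,j}$ into slot $a_j$ if $r<j$, and into slot $b_j$ if $r\ge j$. The order
$<_j$ follows the list. It uses the given order inside each copy and increasing
$r$ inside each slot. Clearly $<_j$ extends the order induced by $Q_m$.

To prove~\eqref{eq:part}, fix for each $J\in\cP$ a shuffle $M_J$ that attains
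$d(L,J)$.

\smallskip\noindent
\emph{Case 1: In some $M_J$, an element $v$ listed after a section precedes an
element $u$ listed before that section.}
Call an element of the section from a class in $J$ \emph{early} if it precedes
$v$ in $M_J$, and \emph{late} otherwise. Each class has both early and late
elements in at most one block. So there is a block in which $J$ splits into a
set $J_1$ of entirely early classes and a set $J_2$ of entirely late classes.
The class of $v$ is in $J_1$, and the class of $u$ is in $J_2$.

This block contains two copies $Q'$ and $Q''$, with $Q'$ below $Q''$, on which
$L$ induces the same linear extension $L'$ of $Q_{m-1}$. The elements of $Q'$ in
the classes of $J_2$ precede the elements of $Q''$ in the classes of $J_1$ in
$L$, and they follow them in $M_J$. Hence $d(L,J)\ge d(L',J_1)+d(L',J_2)$. For
the other $J'\in\cP$, restricting to $Q'$ gives $d(L,J')\ge d(L',J')$. We apply
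the induction hypothesis to the refined partition, which has $p+1$ sets. It
bounds the sum from below by $(k-2)\bigl((m-1)-k+(p+1)\bigr)$, as required.

\smallskip\noindent
\emph{Case 2: Otherwise, every $M_J$ orders the slots and the core as in the
list.}
Since $|X|=k(k+1)$, the core contains a copy $Q'$ such that no element of $X$
lies between two elements of $Q'$ in $L$. Let $L'$ be the restriction of $L$ to
$Q'$. There is an $r\in\{0,\dots,k\}$ such that in $L$ all $x_{r',j}$ with
$r'<r$ precede $Q'$, and all $x_{r',j}$ with $r'>r$ follow $Q'$.

Let $J\in\cP$. The elements $x_{r-1,j}$ with $j\in J$ and $j<r$ are in the slots
$b_j$. They precede $Q'$ in $L$ and follow it in $M_J$. The elements $x_{r+1,j}$
with $j\in J$ and $j>r+1$ are in the slots $a_j$. They follow $Q'$ in $L$ and
precede it in $M_J$. Each of these two groups is ordered by decreasing $j$ in
$L$ and by increasing $j$ in $M_J$. Therefore
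\[
  d(L,J)\ \ge\ d(L',J)+|J\setminus\{r,r+1\}| .
\]
Summing over $\cP$, we gain at least $k-2$ over the bound for $m-1$. This
proves~\eqref{eq:part} and Lemma~\ref{lem:R}, and so completes the proof of
Theorem~\ref{thm:main}.

\section{Conclusions}

The largest queue-number of a poset of width $w$ lies between $(3/4-o(1))w^2$
and $(w-1)^2+1$. Several questions remain.

\begin{itemize}
\item Is the bound of Heath and Pemmaraju asymptotically tight? We could neither
  prove this nor improve the upper bound by a constant factor. Our proof has a
  single loss that does not vanish with $\eps$. One of the two links in
  Lemma~\ref{lem:Z} may be thin, so the lifting in Subsection~\ref{sec:a} gains
  $\frac32m'\mu$ rather than $2m'\mu$. The lifting in Subsection~\ref{sec:b}
  would work with any constant between $3/4$ and $1$ in the definition
  of~$\Phi$.
\item For 2-dimensional posets the leading constant is between
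  $1/4$~\cite{Zha} and $1/2$~\cite{Pup}. What is its value? The construction in
  Lemma~\ref{lem:R} relies on many linear orders, and we do not know a
  substitute for it in dimension two.
\item Our posets are very large, and the argument gives nothing new for small
  widths. It would be interesting to exceed $w(w+1)/2$ for an explicit,
  moderate value of~$w$.
\end{itemize}

\end{document}
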